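\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A Counting Proof of the Growth Dichotomy]{A Counting Proof of the Growth
Dichotomy for Approximate Semigroups in Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(A\) be an infinite subset of a hyperbolic group such that
\(A^2\subseteq AX\) for a finite set \(X\). Saks and Yehuda proved that \(A\)
grows exponentially in the word metric unless \(\langle A\rangle\) is virtually
cyclic. We give a short proof. The limit set of \(A\) is mapped into itself by
\(A\), so if it is finite then \(\langle A\rangle\) is virtually cyclic. If it
has at least \(2|X|+1\) points, one counting inequality gives exponential growth.
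\end{abstract}
\maketitle

\section{Introduction}

The structure of finite approximate groups was determined by Hrushovski
\cite{Hr} and by Breuillard, Green and Tao \cite{BGT}. For an infinite
approximate group inside a finitely generated group, one of the first things to
ask is how fast it grows. Saks and Yehuda \cite{SY} recently showed that in a
hyperbolic group the familiar alternative for subgroups persists, even for sets
that are not symmetric. The purpose of this note is to give a simpler proof of
their theorem.

Let \(G\) be a group with a fixed finite generating set, and let \(B_n\) be the
set of elements of word length at most \(n\). Following \cite{SY}, we call
\(A\subseteq G\) an \emph{approximate semigroup} if
\[
        A^2\subseteq AX
\]
for some finite \(X\subseteq G\), and we say that \(A\) has \emph{positive
exponential growth} if
\[
        \liminf_{n\to\infty}\frac1n\log|A\cap B_n|>0.
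\]

\begin{theorem}[Hyperbolic growth dichotomy, {\cite[Theorem~1.1]{SY}}]
\label{thm:main}
Every infinite approximate semigroup \(A\) in a finitely generated hyperbolic
group \(G\) satisfies one of the following:
\begin{enumerate}[label=\textup{(\arabic*)}]
    \item \(A\) has positive exponential growth;
    \item \(\langle A\rangle\) is virtually cyclic.
\end{enumerate}
\end{theorem}

The word ``infinite'' appears in the abstract and in the proof in \cite{SY},
though not in the displayed statement. It is needed, since every finite set is
an approximate semigroup. The version for \(A^2\subseteq XA\) follows by applying
the theorem to \(A^{-1}\).

There are two related results for approximate groups, where symmetry is assumed.
Cordes, Hartnick and Toni\'c \cite[Chapter~8]{CHT} proved exponential internal
growth for approximate groups that are themselves hyperbolic and non-elementary.
Weaver \cite{We} shows that the limit set of an infinite uniformly discrete
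approximate group of isometries, in a negatively curved setting, either has at
most two points or is infinite, perfect and invariant. Our
Lemma~\ref{lem:limit} is an easy one-sided statement of the same kind. (We have
seen only part of the introduction of \cite{We}, and use nothing from it.)

The only earlier proof of Theorem~\ref{thm:main} known to us is the original
one. It measures the error set \(X\) by \emph{distance}: a product of \(n\)
elements of \(A\) lies within \(O(n)\) of \(A\), so one needs \(2^n\) long
products that are farther apart than this. To construct them, Saks and Yehuda
prove a local-to-global estimate for broken geodesics, show by a three-case
analysis that stable translation length is unbounded on \(A^2\), pass to powers
of a loxodromic element and a translate of them, and pad the resulting words
with a common tail.

We measure \(X\) by \emph{cardinality}. Moving a subset of \(A^2\) back into
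\(A\) divides its size by at most \(|X|\), and ping-pong with \(2|X|+1\) players
gains a factor \(2|X|\) in a single move. Only products of two elements of \(A\)
occur, so no error accumulates, and none of the steps just listed is needed. In
particular, the argument involves no translation lengths and no loxodromic
dynamics.

The ingredients have precedents. The loss of a factor \(|X|\) is used in
\cite[Section~4]{SY} for another purpose, the existence of growth rates. The
observation that, among well separated directions, all but one avoid
cancellation with a given element underlies the Schottky sets of Boulanger,
Mathieu, Sert and Sisto \cite{BMSS} and of Gou\"ezel \cite{Go}. As in \cite{SY},
the virtually cyclic alternative comes from the stabilizer of a boundary point.

The proof is in Section~\ref{sec:proof}. It relies on three textbook facts about
the boundary, all of which are also quoted in \cite{SY}. They are stated in
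Section~\ref{sec:prelim} and, for completeness, proved in
Section~\ref{sec:facts}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The word metric and Gromov products}
Write \(|g|\) for word length, and set
\[
        d(y,z)=|y^{-1}z|,
        \qquad
        (y\mid z)=\tfrac12\bigl(|y|+|z|-d(y,z)\bigr).
\]
The definition and the triangle inequality give \((g\mid g)=|g|\) and
\begin{align}
        (gy\mid g)&=|g|-(g^{-1}\mid y), \label{eq:cancel}\\
        (z\mid g)&\geq (y\mid g)-d(y,z). \label{eq:lip}
\end{align}

\subsection{Hyperbolicity and the boundary}
From now on \(G\) is hyperbolic. Thus there is \(\delta\geq0\) such that
\begin{equation}
\label{eq:hyp}
        (y\mid z)\geq\min\{(y\mid g),(g\mid z)\}-\delta
        \qquad\text{for all }g,y,z\in G.
\end{equation}
The boundary \(\partial G\) consists of the sequences \((y_n)\) with
\((y_m\mid y_n)\to\infty\) as \(m,n\to\infty\), where \((y_n)\) and \((z_n)\) are
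identified if \((y_m\mid z_n)\to\infty\). We write \(y_n\to\xi\) when \((y_n)\)
represents \(\xi\). In that case \(|y_n|\to\infty\), and by \eqref{eq:lip} every
sequence at bounded distance from \((y_n)\) also converges to \(\xi\). The group
acts on \(\partial G\) by \(g\xi=\lim gy_n\). The following is classical; see
\cite[Chapters~7 and~8]{GH}. Finite groups count as virtually cyclic.

\begin{proposition}[Boundary facts]
\label{prop:facts}
In a hyperbolic group \(G\):
\begin{enumerate}[label=\textup{(\arabic*)}]
    \item every infinite subset contains a sequence converging to a point of
    \(\partial G\);
    \item if \(y_n\to\xi\) and \(z_n\to\eta\neq\xi\), then
    \(\sup_n(y_n\mid z_n)<\infty\);
    \item the stabilizer of each point of \(\partial G\) is virtually cyclic.
\end{enumerate}
\end{proposition}

\subsection{Approximate semigroups and limit sets}
Fix an infinite set \(A\subseteq G\) and a finite set \(X\) with
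\(A^2\subseteq AX\), and let \(K=\max_{x\in X}|x|\). Every element of \(A^2\) is
then within distance \(K\) of \(A\). The \emph{limit set} of \(A\) is
\[
        L=\{\xi\in\partial G: y_n\to\xi\text{ for some sequence }(y_n)
        \text{ in }A\}.
\]

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Strategy for the proof}
It helps to picture a free group. Take long words \(a_1,\ldots,a_N\in A\) that
are distinguished by short prefixes, and let \(V_j\) be the set of words of \(A\)
with the same prefix as \(a_j\). Left multiplication by \(a_i\) causes little
cancellation on all but one of the sets \(V_j\), so it sends \(N-1\) of them into
\(V_iX\). If \(N-1=2|X|\), the size of the smallest \(V_j\cap B_n\) must
therefore at least double whenever \(n\) increases by a fixed amount. The first
lemma carries this out in any hyperbolic group, and the second supplies the
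elements \(a_i\).

\begin{lemma}[Doubling lemma]
\label{lem:double}
Let \(N=2|X|+1\). Suppose that \(M\geq0\) and \(a_1,\ldots,a_N\in A\) satisfy
\[
        (a_i\mid a_j)\leq M\quad\text{for }i\neq j,
        \qquad
        |a_i|>2M+4\delta+K\quad\text{for all }i.
\]
Put \(D=K+\max_i|a_i|\). Then \(|A\cap B_{kD}|\geq2^{k-1}\) for every integer
\(k\geq1\).
\end{lemma}

\begin{lemma}[Finite limit sets]
\label{lem:limit}
If \(L\) is finite, then \(\langle A\rangle\) is virtually cyclic.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from the two lemmas]
Suppose that \(\langle A\rangle\) is not virtually cyclic. By
Lemma~\ref{lem:limit}, there are \(N=2|X|+1\) sequences in \(A\) converging to
distinct boundary points. By Proposition~\ref{prop:facts}(2), the pairwise Gromov
products of their \(n\)th terms are bounded by a constant \(M\) independent of
\(n\). The lengths of these terms tend to infinity, so for large \(n\) they
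satisfy the hypotheses of Lemma~\ref{lem:double}. Hence
\[
        \liminf_{n\to\infty}\frac1n\log|A\cap B_n|\geq\frac{\log2}{D}>0.
        \qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:limit}}
\begin{proof}
Let \(a\in A\) and \(\xi\in L\), and choose \(y_n\in A\) with \(y_n\to\xi\). Each
\(ay_n\) is within distance \(K\) of some \(z_n\in A\), and so \(z_n\to a\xi\).
Thus \(aL\subseteq L\). Since \(L\) is finite and \(a\) acts injectively,
\(aL=L\). It follows that \(\langle A\rangle\) permutes \(L\), which is non-empty
by Proposition~\ref{prop:facts}(1). A subgroup of finite index in
\(\langle A\rangle\) therefore fixes a boundary point. This subgroup is virtually
cyclic by Proposition~\ref{prop:facts}(3), and hence so is \(\langle A\rangle\).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:double}}
\begin{proof}
Put \(R=M+2\delta\), so that \(|a_i|>2R+K\), and define
\[
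        V_j=\{y\in A:(y\mid a_j)>R\},
        \qquad
        m(n)=\min_{1\leq j\leq N}|V_j\cap B_n|.
\]
Since \(a_j\in V_j\), we have \(m(D)\geq1\). It therefore suffices to prove that
\begin{equation}
\label{eq:double}
        m(n+D)\geq2m(n)\qquad\text{for all }n\geq 0.
\end{equation}

Because \((a_i\mid a_j)\leq M\) for \(i\neq j\), inequality \eqref{eq:hyp} shows
that each \(g\in G\) satisfies
\begin{equation}
\label{eq:one}
        (g\mid a_j)>M+\delta\quad\text{for at most one index }j.
\end{equation}
In particular, the sets \(V_j\) are pairwise disjoint.

Fix \(i\). By \eqref{eq:one}, there is a set \(J\) of \(2|X|\) indices \(j\) with
\((a_i^{-1}\mid a_j)\leq M+\delta\). Let \(j\in J\) and \(y\in V_j\cap B_n\). By
\eqref{eq:hyp},
\[
        \min\{(a_i^{-1}\mid y),(y\mid a_j)\}
        \leq(a_i^{-1}\mid a_j)+\delta\leq R.
\]
As \((y\mid a_j)>R\), this forces \((a_i^{-1}\mid y)\leq R\). Write \(a_iy=zx\)
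with \(z\in A\) and \(x\in X\). Then \(|z|\leq n+D\), and \eqref{eq:lip} and
\eqref{eq:cancel} give
\[
        (z\mid a_i)\geq(a_iy\mid a_i)-K=|a_i|-(a_i^{-1}\mid y)-K>R.
\]
So \(z\in V_i\), and we have shown that
\[
        a_i\cdot\bigsqcup_{j\in J}(V_j\cap B_n)\subseteq(V_i\cap B_{n+D})\,X.
\]
Comparing cardinalities gives \(2|X|\,m(n)\leq|X|\,|V_i\cap B_{n+D}|\). Since
\(i\) was arbitrary, \eqref{eq:double} follows.
\end{proof}

\section{The classical boundary facts}
\label{sec:facts}

Nothing in this last section is new, and approximate semigroups play no part in
it. We recall the usual arguments so that Theorem~\ref{thm:main} can be checked
from \eqref{eq:hyp} without consulting any other source.

\begin{proof}[Proof of Proposition~\ref{prop:facts}]
(1) An infinite set contains a sequence with \(|y_n|\to\infty\). Join \(1\) to
each \(y_n\) by a geodesic. Balls are finite, so after passing to a diagonal
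subsequence, the vertex at distance \(t\) from \(1\) on these geodesics is
eventually a fixed element \(p_t\), for each \(t\). Then \((p_t)\) is a geodesic
ray from \(1\), and \((p_t\mid y_n)=(p_t\mid p_n)=t\) for large \(n\). By
\eqref{eq:hyp}, \((y_n)\) and \((p_t)\) converge to the same boundary point. This
also shows that every boundary point is the limit of a geodesic ray from \(1\).

(2) Two applications of \eqref{eq:hyp} give
\[
        (y_i\mid z_j)\geq
        \min\{(y_i\mid y_n),(y_n\mid z_n),(z_n\mid z_j)\}-2\delta.
\]
If \((y_n\mid z_n)\) were unbounded, we would get \((y_i\mid z_j)\to\infty\),
that is, \(\xi=\eta\).

(3) Let \(H\) be the stabilizer of \(\xi\), and let \(p_t\to\xi\) be a geodesic
ray from \(1\). For \(h\in H\), the integers \(|hp_t|-t\) are non-increasing and
at least \(-|h|\), so they are eventually equal to a constant \(\beta(h)\). For
large \(t\) and much larger \(s\),
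\[
        (hp_t\mid hp_s)=(p_s\mid p_{t+\beta(h)})=t+\beta(h),
\]
while \((hp_s\mid p_s)\to\infty\). Two applications of \eqref{eq:hyp} give
\((hp_t\mid p_{t+\beta(h)})\geq t+\beta(h)-2\delta\), which means that
\begin{equation}
\label{eq:shift}
        d(hp_t,p_{t+\beta(h)})\leq4\delta\qquad\text{for all large }t.
\end{equation}
Let \(F_r=\{h\in H:|\beta(h)|\leq r\}\). By \eqref{eq:shift}, the injection
\(h\mapsto p_t^{-1}hp_t\) sends any given finite subset of \(F_r\) into
\(B_{r+4\delta}\) once \(t\) is large. Hence \(F_r\) is finite. Translating
\eqref{eq:shift} by \(g\in H\) and comparing lengths, we also obtain
\[
        |\beta(gh)-\beta(g)-\beta(h)|\leq4\delta.
\]
We may assume that \(H\) is infinite, and so choose
\(g\in H\setminus F_{4\delta}\). For each \(h\in H\), the integer sequence
\((\beta(g^kh))_{k\in\mathbb Z}\) is then strictly monotone, with steps of size
at most \(r=|\beta(g)|+4\delta\), so it meets \([-r,r]\). Thus
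\(H=\langle g\rangle F_r\), and \(\langle g\rangle\) has finite index in \(H\).
\end{proof}

\end{document}
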